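\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\pt}{\mathsf p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hf}{\tfrac12}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.} }
\renewcommand{\Re}{\operatorname{Re}}
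\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ai}{Ai}

\title[Complex masses on asymptotically AdS spaces]{Complex masses and meromorphic continuation on asymptotically anti-de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Klein--Gordon equation on asymptotically anti-de Sitter spacetimes with a complex mass parameter $\nu$. For non-real $\nu$ with positive real part, we prove that the forward Dirichlet problem is well posed if and only if the conformal boundary has no gliding directions. If the boundary is totally geodesic, as it is for Einstein metrics, the forward propagator and the Dirichlet-to-Neumann map continue to the complex plane minus a set of negative half-integers, which is empty for even metrics. This is a Lorentzian version of the continuation theorems of Mazzeo--Melrose and Guillarmou, and it needs no symmetry, analyticity or non-trapping assumption. For even metrics we also construct a Hadamard parametrix that is valid up to the boundary.
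\end{abstract}

\maketitle

\section{Introduction}

\subsection{The mass as a spectral parameter}

Scattering theory on an asymptotically hyperbolic manifold of dimension $d+1$ starts from the continuation in $\nu$ of the resolvent $(\Delta_g+\nu^2-\frac{d^2}4)^{-1}$. Mazzeo and Melrose \cite{MM} obtained it by constructing a parametrix up to the boundary. Guillarmou \cite{Gu} showed that the continuation is meromorphic, with poles of finite rank, away from a set of negative half-integers, and that it is so in the whole plane exactly when the metric is even. The scattering matrix is then a meromorphic family with a functional equation under $\nu\mapsto-\nu$. This family underlies the inverse results of Joshi--S\'a Barreto \cite{JSB}, the theorem of Graham--Zworski \cite{GZ} on conformally invariant operators, and the definition of fractional conformal Laplacians \cite{CG}.

The Lorentzian counterparts of these manifolds are the asymptotically anti-de Sitter (AdS) spacetimes, whose metric near the boundary $Y=\{x=0\}$ is
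\begin{equation}\label{metric}
g=\frac{-dx^2+h(x)}{x^2},
\end{equation}
with $h(x)$ a smooth family of Lorentzian metrics on $Y$. The role of the resolvent is played by the forward inverse of
\[
P(\nu)=\square_g+\nu^2-\tfrac{d^2}4,\qquad d=\dim Y.
\]
For real $\nu>0$ this inverse was constructed by Vasy \cite{Va}; see also Holzegel \cite{Hol}, Warnick \cite{Wa}, Gannot--Wrochna \cite{GW} and Dappiaggi--Marta \cite{DM}. These works use energy estimates, which break down when $\nu$ is not real. After rescaling, the mass enters through a potential $\nu^2x^{-2}$. This is as strong as a second derivative, so its imaginary part is not a perturbation. Vasy proved a one-sided propagation theorem in this case and asked which problem should be posed.

Enciso, Uhlmann and Wrochna \cite{EUW} recently analyzed the Dirichlet-to-Neumann map, which is the boundary two-point function of the AdS/CFT correspondence. They proved well-posedness for $\Re\nu>0$ when $h(x)$ does not depend on $x$, and they record two open problems. One is well-posedness with non-real $\nu$ for any other metric. The other is the construction of a parametrix that captures both the interior singularities and the behavior at the boundary. Because of the first, their Graham--Zworski theorem is stated in terms of a limit along the real axis and the residue of an approximate Dirichlet-to-Neumann map.

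In this paper we solve the first problem completely, continue the propagator beyond the half-plane $\Re\nu>0$, and solve the second problem for even metrics.

\subsection{Main results}

Let $(X,g)$ be an asymptotically AdS spacetime with a proper time function $t$, as in Hypothesis \ref{hyp}. We write $\dot C^\infty(X)$ for the smooth functions that vanish to infinite order at $Y$. A subscript $+$ means that the support lies in some set $\{t\ge t_0\}$.

We call $\eta\in T^*Y$ \emph{gliding} if
\[
h^{-1}(\eta,\eta)=0\quad\text{and}\quad(\p_xh^{-1})(\eta,\eta)<0\quad\text{at }x=0.
\]
This means that $Y$ is strictly convex for $x^2g$ in the null direction $\eta$, a property that does not depend on the choice of $x$. For example, $h(x)=dt^2-(1-x)^2d\omega^2$ on $\R\times\mathbb S^{d-1}$ has gliding covectors, while $h(x)=dt^2-(1+x)^2d\omega^2$ has none. Our first result is that they are the only obstruction to well-posedness.

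\begin{theorem}\label{thm1}
Let $\Re\nu>0$.
\begin{enumerate}
\item Suppose there are no gliding covectors. Then for each $f\in\dot C^\infty_+(X)$ the equation $P(\nu)u=f$ has a unique solution $u=G(\nu)f$ in $x^{d/2+\nu}C_+^\infty(X)$. If $f$ is supported in $\{t\ge t_0\}$, so is $u$. The function $x^{-d/2-\nu}u$ is holomorphic in $\nu$.
\item Suppose there is a gliding covector over $y_0\in Y$, and that $\nu\notin\R$. Let $t_0=t(y_0)$. Then there is $f\in\dot C_c^\infty(X)$, supported in $\{t\ge t_0\}$, for which the Dirichlet problem $P(\nu)u=f$ has no solution supported in $\{t\ge t_0\}$, even in the weak sense of Definition \ref{weak}.
\end{enumerate}
\end{theorem}

The metric is \emph{even modulo} $O(x^{2k+1})$ if the odd Taylor coefficients of $h(x)$ of order less than $2k+1$ vanish, and \emph{even} if this holds with $k=\infty$. The case $k=1$ says that $Y$ is totally geodesic. It is the standing assumption of \cite{EUW}, it holds for Einstein metrics, and it excludes gliding. Put
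\[
Z_k=\{-j-\hf:\ j\in\N_0,\ j\ge k\},\qquad Z_\infty=\emptyset .
\]

\begin{theorem}\label{thm2}
Let $g$ be even modulo $O(x^{2k+1})$, where $1\le k\le\infty$. Then
\[
x^{-d/2-\nu}G(\nu):\dot C_+^\infty(X)\to C_+^\infty(X)
\]
extends holomorphically to $\C\setminus Z_k$. In particular it is entire if $g$ is even. The extension satisfies $P(\nu)G(\nu)=I$ and preserves support in $\{t\ge t_0\}$. If $-2\nu\notin\N$, then $G(\nu)f$ is the only solution of $P(\nu)u=f$ in $x^{d/2+\nu}C_+^\infty(X)$.
\end{theorem}

The excluded set is the one found by Guillarmou, but there are no resonances. The theorem covers imaginary $\nu$, that is, masses below the Breitenlohner--Freedman bound. For negative $\nu$ it solves the Neumann problem, for which the energy methods of \cite{Wa,GW} require $|\nu|<1$.

For $2\nu\notin\Z$ the Dirichlet-to-Neumann map is $\Lambda_g(\nu):F_-|_Y\mapsto F_+|_Y$, where
\begin{equation}\label{poisson}
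P(\nu)u=0,\qquad u=x^{d/2-\nu}F_-+x^{d/2+\nu}F_+,\qquad F_\pm\in C^\infty_+(X).
\end{equation}

\begin{theorem}\label{thm3}
Let $g$ be as in Theorem \ref{thm2}. Then $\Lambda_g(\nu)$ is well defined on $C_+^\infty(Y)$ for $2\nu\notin\Z$, and
\[
\Lambda_g(-\nu)\Lambda_g(\nu)=I .
\]
It extends meromorphically to $\C\setminus Z_k$. Its poles are simple and lie in $\N\cup(-Z_k)$, and the residues are differential operators. If $g$ is Einstein and $1\le j\le d/2$, then
\begin{equation}\label{residue}
\Res_{\nu=j}\Lambda_g(\nu)=\frac{(-1)^{j+1}}{2^{2j}j!\,(j-1)!}\,\mathcal L_j,
\end{equation}
where $\mathcal L_j$ is the conformally invariant operator with principal part $\square_{h(0)}^j$. If $g$ is even, the normalized family $2^{2\nu}\Gamma(\nu)\Lambda_g(\nu)/\Gamma(-\nu)$ is entire.
\end{theorem}

Our last result describes the Schwartz kernels when $g$ is even. In that case $\tilde g=h(|z|)-dz_1^2-dz_2^2$ is a smooth Lorentzian metric near $z=0$ in $\R^2_z\times Y$. For points $\pt=(x,y)$ and $\pt'=(x',y')$ close to a given point of $Y$, and $\vartheta\in[0,\pi]$, consider the short $\tilde g$-geodesic
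\[
\text{from }(x,0,y)\text{ to }(x'\cos\vartheta,x'\sin\vartheta,y').
\]
Let $\Theta$ be its squared length. For large $\Re a$, let $\Theta_+^a$ equal $\Theta^a/\Gamma(a+1)$ if the geodesic is timelike and past directed, and $0$ otherwise. Other exponents are reached by analytic continuation; see Section \ref{s6}.

\begin{theorem}\label{thm4}
Let $g$ be even. Every point of $Y$ has a neighborhood $\cU$ in $X$ with the following property. There are functions $U_j$, smooth in the two endpoints of the geodesic and entire in $\nu$, with $U_0=\pi^{(1-d)/2}$ where the endpoints coincide, such that for all $\nu\in\C$, all $m$ and all large $N$, the kernel of $G(\nu)$ on $\cU^\circ\times\cU^\circ$ is
\begin{equation}\label{kernelG}
(xx')^{d/2+\nu}\bigg(\sum_{j=0}^N\int_0^\pi U_j\,\Theta_+^{j-\nu-d/2}\,\frac{(\sin\vartheta)^{2\nu}}{\Gamma(\nu+\frac12)}\,d\vartheta+R_N\bigg),\qquad R_N\in C^m(\cU\times\cU).
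\end{equation}
For $\nu\notin\N_0$, the kernel of $\Lambda_g(\nu)$ on $\cU\cap Y$ is, modulo a $C^m$ function,
\begin{equation}\label{kernelL}
\frac{2\sqrt\pi}{\Gamma(\nu)}\sum_{j=0}^N U_j\,\Theta_+^{j-\nu-d/2},\qquad x=x'=0 .
\end{equation}
\end{theorem}

Kernels are taken with respect to the volume densities of $g$ and $h(0)$. The remainder $R_N$ is regular up to both boundary faces. On $Y\times Y$, $\Theta$ is the squared geodesic length of $h(0)$. Thus \eqref{kernelL} is a full expansion in Riesz distributions, which refines the leading term $2^{-2\nu}\frac{\Gamma(-\nu)}{\Gamma(\nu)}\square_{h(0)}^\nu$ found in \cite{EUW}, and in \cite{EGV} for static products.

Theorem \ref{thm4} is local. We do not describe the singularities produced at later times by null geodesics that cross the interior. We also do not study the propagator at the points of $Z_k$, and we make no claim about the inverse problem.

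\subsection{Method of proof, bibliographical remarks}

The following heuristics explain Theorem \ref{thm1}. The normal profile of a wave near $Y$ is a Bessel function $J_\nu$. By its asymptotics, a reflection at $Y$ multiplies the amplitude by a factor of modulus $e^{\pm\pi\Im\nu}$, where the sign depends on the sign of the frequency. Near a gliding direction there are rays with arbitrarily many reflections in a fixed time, and the gains accumulate. In the absence of gliding they should not, and the task is to find an energy that shows this, including at tangential rays.

In \cite{EUW} the energy is modified by a product of two Hankel transforms. That operator does not commute well with the $x$-dependence of the metric. We use the variable $\rho=x^2/4$ and conjugate instead by
\[
M=(\lambda-\p_\rho)^{\alpha},
\]
where $\lambda$ is the size of the \emph{tangential} frequency. This changes $\nu$ into $\nu+\alpha$ up to a first order tangential error. The scale $\rho\sim\lambda^{-1}$ makes the commutators with smooth functions of $\rho$ first order errors too.

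The odd terms of the metric cause the remaining difficulties. The term linear in $x$ gives a commutator that is too large by half a derivative. We show that it has a sign, by the operator monotonicity of the square root, and the absence of gliding makes the sign favorable. In the left half-plane, the higher odd terms do not act on the spaces we need. We remove them by a second conjugation, which exists for $\nu\notin Z_k$.

Several ingredients are classical. Fractional integrals in $x^2$ are the standard transmutations between Bessel operators \cite{Li}. Multipliers of the form $M$ are the order reductions on a half-space \cite[App.~B]{Ho}. The variable $x^2$ is the basis of Vasy's approach to the Riemannian continuation \cite{Va2}. The proof of ill-posedness applies the method of Lax and Ivrii--Petkov \cite{IP} to whispering gallery modes. For the role of curvature in mixed problems with smooth coefficients, see Eskin \cite{Es}, and for an AdS model with concave boundary and real mass, see Pham \cite{Ph}.

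Theorem \ref{thm4} combines the Hadamard--Riesz construction \cite{Ri,BGP} with Weinstein's fractional-dimensional axial symmetry \cite{We}. Bachelot \cite{Ba} used a lift to higher dimensions in exact AdS space, and a Hadamard parametrix on half-Minkowski space is constructed in \cite{CDJS}. Given Theorem \ref{thm2}, the proof of Theorem \ref{thm3} follows \cite{GZ}.

\subsection{Structure of the paper}

Section \ref{s2} reduces the equation to a model on a half-space. Section \ref{s3} contains the energy estimates. Section \ref{s4} proves Theorem \ref{thm1}(1) and Theorems \ref{thm2} and \ref{thm3}. Section \ref{s5} proves Theorem \ref{thm1}(2), and Section \ref{s6} proves Theorem \ref{thm4}.

\section{Preliminaries}\label{s2}

\subsection{Asymptotically AdS spacetimes}

The signature is $(+,-,\dots,-)$, and $\square=\p_t^2-\Delta$ on Minkowski space.

\begin{hypothesis}\label{hyp}
$X$ is a smooth manifold with boundary $Y$, with $d=\dim Y\ge2$ and a boundary defining function $x$. The metric $x^2g$ is smooth and Lorentzian on $X$, and $g$ has the form \eqref{metric} near $Y$. There is a proper smooth function $t:X\to\R$ such that $dt$ is timelike for $x^2g$.
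\end{hypothesis}

Such a function $t$ exists if $x^2g$ is globally hyperbolic with a compact Cauchy surface \cite{AFS}.

For $0\le k\le\infty$, let $\cC_k$ be the algebra of smooth functions whose odd Taylor coefficients in $x$ of order less than $2k+1$ vanish at $Y$. Thus $\cC_0=C^\infty$, and $\cC_\infty$ consists of the functions that are smooth in $\rho=x^2/4$. Put $\cC_{-1}=x^{-1}C^\infty$. In Sections \ref{s3} and \ref{s4} we assume one of the following:
\begin{itemize}
\item $k=0$ and there are no gliding covectors, in which case we put $\cO_0=\{\Re\nu>0\}$;
\item $k\ge1$ and $g$ is even modulo $O(x^{2k+1})$, in which case we put $\cO_k=\C\setminus Z_k$.
\end{itemize}

\subsection{Klein--Gordon operator}

Let $J=|\det h(x)/\det h(0)|^{1/2}$, extended to a positive function on $X$, and set
\[
Q(\nu)=J^{1/2}x^{-d/2-\nu-2}\,P(\nu)\,x^{d/2+\nu}J^{-1/2}.
\]
This operator is a polynomial in $\nu$, and $Q(\nu)x^{-2\nu}=x^{-2\nu}Q(-\nu)$. Near $Y$ a direct computation gives
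\begin{equation}\label{Q}
Q(\nu)=B_\nu+L+\frac{c}{x},\qquad
B_\nu=-\p_x^2-\frac{2\nu+1}x\p_x=-\rho\p_\rho^2-(\nu+1)\p_\rho .
\end{equation}
Here, with $b=\p_x\log J$,
\[
c=\frac{1-d}2\,b|_{x=0},\qquad
L=J^{1/2}\square_{h(x)}J^{-1/2}+\frac{\p_xb}2+\frac{b^2}4+\frac{1-d}2\cdot\frac{b-b|_{x=0}}x .
\]
So $L$ is a smooth family of operators on $Y$, independent of $\nu$ and symmetric for the density $dh(0)$. If $k\ge1$, then $c=0$, the zeroth order coefficient of $L$ is in $\cC_{k-1}$, and the others are in $\cC_k$. Since
\begin{equation}\label{indicial}
B_\nu x^j=-j(j+2\nu)x^{j-2},
\end{equation}
$Q(\nu)$ maps $\cC_k$ to $\cC_{k-1}$.

\subsection{Model operator}\label{ssmodel}

Near a point of $Y$, choose coordinates $y=(y^0,y')$ in which $h(0)$ is the Minkowski metric at the origin and $y^0$ increases to the future. Let $\mathsf C$ be a closed convex cone of vectors in $\R\times\R^d$, slightly wider than the future light cone of $x^2g$ at the origin, such that $dt>0$ on $\mathsf C\setminus0$ near the origin. Replace each coefficient $a(x,y)$ of $L$, and $c$, by $a(\psi(x)x,\psi(|y|)y)$, where $\psi$ is a cutoff with small support that equals $1$ near $0$.

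The result is a \emph{model operator} on $\R_+\times\R^d$, still denoted by $Q$, which agrees with the original one near the origin. Its metric is close to the Minkowski metric and its light cones lie in $\mathsf C$. The coefficients of $L$ are independent of $x$ for $x\ge1$ and of $y$ for $|y|\ge1$. Evenness and the absence of gliding are preserved.

For large $\gamma$, put $Q_\gamma=e^{-\gamma y^0}Qe^{\gamma y^0}$ and define $L_\gamma$ in the same way. Let $\eta=(\tau,\eta')$ be dual to $y$, and let
\[
\lambda=(\gamma^2+|\eta|^2)^{1/2}.
\]
We also write $\lambda$ for the corresponding Fourier multiplier. A symbol has order $m$ if its derivatives $\p_y^\alpha\p_\eta^\beta$ are $O(\lambda^{m-|\beta|})$. \emph{All constants are independent of $\gamma$ and locally uniform in $\nu$.}

Given $\mu\ge0$, we write $\|\cdot\|$ for the norm of $L^2_\mu=L^2(\rho^\mu d\rho\,dy)$, and put
\[
\|v\|_1^2=\|\lambda v\|^2+\|\p_xv\|^2,\qquad
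\cD_\mu=\{v:\ \lambda^2v,\ \p_\rho v,\ \rho\p_\rho^2v\in L^2_\mu\}.
\]
Let $\cS$ be the Schwartz space of the closed half-space in the variables $(\rho,y)$. It is dense in $\cD_\mu$, as one sees by cutting off, translating in $\rho$ and mollifying. We have $\la B_\mu v,v\ra=\|\p_xv\|^2$. The usual energy inequality for $L_\gamma$, applied at each $x$, therefore gives
\begin{equation}\label{basic}
\Re\la(B_\mu+L_\gamma)v,(\p_0+\gamma)v\ra\ge c_0\gamma\|v\|_1^2,\qquad v\in\cS,
\end{equation}
with $c_0>0$. For $\mu>0$ we also have Hardy's inequality $\|v/x\|\le\mu^{-1}\|\p_xv\|$.

\subsection{Regularity at the boundary}

\begin{lemma}\label{fuchs}
Let $\sigma\notin\Z$ and $\sigma>-2\Re\nu$. For each $m$ there is $r$ with the following property. Suppose that $v=v_0+u$ on $0<x\le2$, that $v_0$ and $xQ_\gamma v$ lie in $C^r([0,2];H^r(\R^d))$, and that $\|u(x)\|_{H^r}=O(x^\sigma)$. Then $v\in C^m([0,2];H^m(\R^d))$, with a bound that is locally uniform in $\nu$.
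\end{lemma}

\begin{proof}
Call a function regular if it is in $C^{r'}([0,2];H^{r'})$ for some $r'$ that tends to infinity with $r$. Then $F=xQ_\gamma u$ is regular. Test it against $\phi(x/\delta)$, where $\phi\in C_c^\infty(1,2)$, and let $\delta\to0$. This shows that the Taylor coefficients of $F$ of order less than $\sigma-1$ vanish. The equation for $u$ reads
\[
\p_x(x^{2\nu+1}\p_xu)=x^{2\nu}\big((xL_\gamma+c)u-F\big).
\]
Hence
\[
\p_xu(x)=\int_0^1\theta^{2\nu}\big((xL_\gamma+c)u-F\big)(\theta x)\,d\theta+C(y)x^{-2\nu-1}.
\]
The integral converges because $\sigma>-2\Re\nu$, and the same test gives $C=0$. The contribution of $F$ is regular and that of $u$ is $O(x^\sigma)$. Thus $u$ is regular modulo $O(x^{\sigma+1})$. We repeat this until $\sigma>m$. The equation then gives $\p_x^ju=O(x^{\sigma-j})$ for $j\le m$.
\end{proof}

\section{Fractional derivatives and energy estimates}\label{s3}

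\subsection{Multipliers on the half-line}

Put $A=-\p_\rho$. Let $F$ be holomorphic near $\{\Re z\ge0\}$, with derivatives of polynomial growth. By the Paley--Wiener theorem, the Fourier multiplier $F(A)$ has the property that $F(A)w(\rho)$ depends only on the restriction of $w$ to $[\rho,\infty)$. So $F(A)$ acts on functions on the half-line, and its norm on each $L^2(a,\infty)$ is at most $\sup|F|$. Integrating against $\mu a^{\mu-1}da$ if $\mu>0$, we get
\begin{equation}\label{vN}
\|F(A)\|_{L^2_\mu\to L^2_\mu}\le\sup_{\Re z\ge0}|F(z)|,\qquad\mu\ge0 .
\end{equation}

For $\alpha\in\C$, the operator $M=M(\lambda)=(\lambda+A)^\alpha$ is an automorphism of $\cS$. Since $F(A)\rho=\rho F(A)-F'(A)$ and $B_\nu=-\rho A^2+(\nu+1)A$, we have
\begin{align}
M\rho M^{-1}&=\rho-\alpha(\lambda+A)^{-1},\label{Mrho}\\
MB_\nu M^{-1}&=B_{\nu+\alpha}-\alpha\lambda A(\lambda+A)^{-1}.\label{MB}
\end{align}
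By \eqref{vN}, the last term has norm at most $|\alpha|\lambda$.

\begin{lemma}\label{wave}
Let $\xi\in\R$, $\zeta\in\R^d$ and $\lambda'=\lambda(\eta+\zeta)$. There is $N=N(\alpha)$ such that
\[
\|M(\lambda')e^{i\xi\rho}M(\lambda)^{-1}-e^{i\xi\rho}\|\le C\lambda^{-1}\la\xi\ra\la\xi/\lambda\ra^N\la\zeta\ra^N .
\]
\end{lemma}

\begin{proof}
The operator is $e^{i\xi\rho}\big((1+\delta/z)^\alpha-1\big)$, where $z=\lambda+A$ and $\delta=\lambda'-\lambda-i\xi$. We apply \eqref{vN}, noting that $|\delta|\le|\zeta|+|\xi|$. If $|\delta|\le\lambda/2$, we get the bound $C|\delta|/\lambda$. Otherwise we use $1\le2|\delta|/\lambda$, together with $|1+\delta/z|^{\pm1}\le C\la\zeta\ra^2\la\xi/\lambda\ra$ and $|\arg(1+\delta/z)|<\pi$.
\end{proof}

\subsection{Imaginary powers}

In this subsection and the next, $\alpha=-i\kappa$ with $\kappa\in\R$, so that $M$ and $M^{-1}$ are bounded. The operator $K=K(\lambda)=MxM^{-1}-x$ describes the effect of the term of $h(x)$ that is linear in $x$.

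\begin{lemma}\label{K}
For $w\in\cS$ the following hold.
\begin{enumerate}
\item $\|\p_\lambda^jK(\lambda)\|\le C_j\lambda^{-1/2-j}$ and $\|K(\lambda)x\|\le C\lambda^{-1}$.
\item $\|KB_\mu w\|+\|\p_xM^{\pm1}w\|\le C\|\p_xw\|$.
\item $\kappa\Im\la Kw,w\ra\ge0$.
\item If $a$ is a coefficient of $L$, then $MaM^{-1}=a+K\,\p_xa(0,y)+R$, with $\|R\lambda\|\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\lambda$. For a function $a(\rho)$ of polynomial growth with $|a'|\le C(1+\rho^{-1/2})$, we claim that
\begin{equation}\label{kernel}
(MaM^{-1}-a)w(\rho)=-\frac{\sin\pi\alpha}\pi\int_0^\infty\!\!\int_0^1e^{-\lambda s}a'(\rho+\theta s)\Big(\frac{1-\theta}\theta\Big)^{\alpha}w(\rho+s)\,d\theta\,ds .
\end{equation}
For $a=e^{i\xi\rho}$ this is the identity
\[
(1+u)^\alpha-1=\frac{\sin\pi\alpha}\pi\int_0^1\frac u{1+\theta u}\Big(\frac{1-\theta}\theta\Big)^\alpha d\theta
\]
at $u=-i\xi(\lambda+A)^{-1}$, which is checked by expanding in powers of $u$. The general case follows by superposition and dominated convergence.

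Take $a=x=2\sqrt\rho$ and use $\rho+\theta(\rho'-\rho)\ge\theta\rho'$. We obtain
\[
Kw(\rho)=\int_\rho^\infty e^{-\lambda(\rho'-\rho)}\mathsf k(\rho,\rho')w(\rho')\,d\rho',\qquad
|\mathsf k|+\rho'|\p_{\rho'}\mathsf k|\le C\rho'^{-1/2},
\]
with $\mathsf k$ independent of $\lambda$. The shifts $w\mapsto w(\cdot+s)$, $s\ge0$, are contractions of $L^2_\mu$, and $\rho'\ge\rho'-\rho$. This gives (1).

For (2), write $B_\mu=A\rho\p_\rho+\mu A$ and integrate by parts in the first term. With $u=|\p_xw|=\sqrt\rho\,|\p_\rho w|$ we find
\[
|KB_\mu w|+|KAw|\le C\Big(u+\lambda(\lambda+A)^{-1}u+\int_\rho^\infty u(\rho')\frac{d\rho'}{\rho'}\Big).
\]
The right side has norm at most $C\|u\|$, by Hardy's inequality. Since $-2\p_xM^{-1}w=xM^{-1}Aw=M^{-1}(x+K)Aw$, we also get the bound for $M^{-1}$. Changing the sign of $\kappa$ gives the one for $M$.

For (3), let $s>0$ and $w'=M(\rho+s)^{-1}M^{-1}w$. By \eqref{Mrho}, $w=(\rho+s+i\kappa(\lambda+A)^{-1})w'$. Since $\Re A\ge0$ on $L^2_\mu$, we have $\Re(\lambda+A)^{-1}\ge0$, and so $\kappa\Im\la w',w\ra\le0$. The claim follows from
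\[
x=\frac2\pi\int_0^\infty\Big(1-\frac s{\rho+s}\Big)s^{-1/2}ds .
\]

For (4), Fourier decomposition in $y$ reduces us to $a=e^{i\zeta\cdot y}a_\zeta(x)$, provided that the constants are polynomial in $\zeta$. At frequency $\eta$,
\[
MaM^{-1}=e^{i\zeta\cdot y}\big(M(\lambda')a_\zeta M(\lambda')^{-1}\big)\,M(\lambda')M(\lambda)^{-1}.
\]
The last product is $1+O(\la\zeta\ra^N\lambda^{-1})$ by Lemma \ref{wave}. The function $a_\zeta-x\,\p_xa_\zeta(0)$ has a bounded $\rho$-derivative. So by \eqref{kernel}, the middle factor is $a_\zeta+K(\lambda')\p_xa_\zeta(0)+O(1/\lambda')$. Finally, $e^{i\zeta\cdot y}K(\lambda')=K(\lambda)e^{i\zeta\cdot y}$ as operators.
\end{proof}

\subsection{Estimates in the right half-plane}

\begin{proposition}\label{energy}
Let $\nu=\mu+i\kappa$ with $\mu>0$, and suppose there are no gliding covectors. For each $r\in\R$ and all large $\gamma$,
\begin{equation}\label{main}
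\gamma\|\lambda^rv\|_1\le C_r\|\lambda^rQ_\gamma v\|,\qquad\lambda^rv\in\cD_\mu .
\end{equation}
The same is true for $\nu=\mu=0$ if $c=0$.
\end{proposition}

\begin{proof}
We may take $v\in\cS$ by density. We may take $r=0$, since $\|[\lambda^r,Q_\gamma]\lambda^{-r}v\|\le C\|v\|_1$. The case $\nu=0$ is then \eqref{basic}. So let $\mu>0$, and assume $\kappa\ge0$ by complex conjugation. Put
\[
p_0=h^{-1}(\eta,\eta)|_{x=0},\qquad p_1=\p_xh^{-1}(\eta,\eta)|_{x=0},\qquad
\mathcal G_\pm=\{p_0=0,\ \gamma=0,\ \pm\tau>0\}.
\]
By assumption $p_1\ge0$ on $\mathcal G_\pm$. Fix a large constant $N$. Let $\chi(\eta,\gamma)$ be homogeneous of degree $0$, equal to $1$ near $\mathcal G_+$, and supported in $\{\tau>N|\gamma|\}$. Since $\|[Q_\gamma,\chi]v\|\le C\|v\|_1$, it suffices to prove \eqref{main} for $v_+=\chi v$ and $v_-=(1-\chi)v$ separately.

\step1 For $v_+$ the reflection is damping, and no conjugation is needed. We have $B_\nu=B_\mu+i\kappa A$. Fix $\eta$, and put $\mathsf a=\|\rho^{-1/2}\hat v_+\|$ and $\mathsf b=\|\p_x\hat v_+\|$. Then $\Re\la A\hat v_+,\hat v_+\ra=\frac\mu2\mathsf a^2$ and $|\la A\hat v_+,\hat v_+\ra|\le\mathsf a\mathsf b$. Hence
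\[
\Re\la i\kappa A\hat v_+,(\gamma+i\tau)\hat v_+\ra\ge\kappa\Big(\frac{\mu N\gamma}2\mathsf a^2-\gamma\mathsf a\mathsf b\Big)\ge-\frac{\kappa\gamma}{2\mu N}\mathsf b^2 .
\]
For large $N$ this is absorbed by \eqref{basic}. So is the term $c/x$ for large $\gamma$, by Hardy's inequality.

\step2 Put $w=Mv_-$. Then $\|w\|_1$ and $\|v_-\|_1$ are comparable, by Lemma \ref{K}(2). Write $\equiv$ for equality modulo terms of norm at most
\[
C\big(\|Q_\gamma v_-\|+\gamma^{1/2}\|w\|_1\big).
\]
Apply $M$ to $Q_\gamma v_-$, and use \eqref{MB}, Lemma \ref{K}(4) and Hardy's inequality. Terms $K\gamma\lambda w$ are negligible, since $\gamma\lambda^{1/2}\le\gamma^{1/2}\lambda$. We obtain
\begin{equation}\label{conj}
(B_\mu+L_\gamma)w-Kp_1(y,D)w\equiv0 .
\end{equation}
Now apply $K$ to \eqref{conj}. By Lemma \ref{K}(1) and (2), $K^2p_1(y,D)w\equiv0$ and $KB_\mu w\equiv0$, so $KL_\gamma w\equiv0$. The coefficients of $L$ differ from their boundary values by $O(x)$, and $\|Kx\|\le C\lambda^{-1}$. Therefore
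\begin{equation}\label{Kp0}
Kp_0(y,D)w\equiv0 .
\end{equation}

\step3 Choose $\tilde\chi\ge0$, homogeneous of degree $0$, equal to $1$ on $\supp(1-\chi)$ and to $0$ near $\mathcal G_+$. The differentials of $p_0$ and $\gamma$ are independent on $\mathcal G_\pm$. Extending $\tilde\chi p_1|_{\mathcal G_-}$ to a nonnegative function, we can therefore write
\[
\tilde\chi p_1=q+e_0p_0+\gamma e_1,\qquad q\ge0,\qquad\supp q\subset\{\tau<0\},
\]
with symbols $q,e_0,e_1$ of orders $2,0,1$. By Lemma \ref{K}(1), $K$ is a symbol of order $-\frac12$ with values in the bounded operators on $L^2(\rho^\mu d\rho)$. So $[K,e_0(y,D)]$ has order $-\frac32$, and \eqref{conj} and \eqref{Kp0} give
\[
(B_\mu+L_\gamma)w-Kq(y,D)w\equiv0 .
\]
We pair this with $(\p_0+\gamma)w$. The operator $\p_0Kq(y,D)$ has the symbol $i\tau qK$ of order $\frac52$, modulo order $\frac32$. The real part of this symbol is $-\tau q\Im K$, which is nonnegative by Lemma \ref{K}(3). The sharp G\aa rding inequality for operator-valued symbols \cite[Thm.~18.6.14]{Ho} gives
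\[
\Re\la-Kq(y,D)w,\p_0w\ra\ge-C\|\lambda w\|^2 .
\]
Also $|\la Kq(y,D)w,\gamma w\ra|\le C\gamma^{1/2}\|\lambda w\|^2$. With \eqref{basic} we arrive at
\[
c_0\gamma\|w\|_1^2\le C\|Q_\gamma v_-\|\,\|w\|_1+C\gamma^{1/2}\|w\|_1^2,
\]
which proves the estimate for large $\gamma$.
\end{proof}

\begin{proposition}\label{solve}
In both cases of Proposition \ref{energy}, let $r\ge2$ and let $\gamma$ be large. If $\lambda^rf\in L^2_\mu$, then $Q_\gamma v=f$ has a unique solution $v\in\cD_\mu$, and $\gamma\|\lambda^rv\|_1\le C_r\|\lambda^rf\|$. Moreover,
\begin{equation}\label{ode}
\p_\rho v(\rho)=-\int_0^1\theta^\nu\,(B_\nu v)(\theta\rho)\,d\theta .
\end{equation}
\end{proposition}

\begin{proof}
Uniqueness follows from \eqref{main}. For existence, suppose first that $\lambda^{r+2}f\in L^2_\mu$. The operator $B_\nu$ is symmetric for the bilinear form $\int vv'\rho^\nu d\rho\,dy$. So the transpose $Q_\gamma^t$ is an operator of the same type with $y^0$ reversed, and it satisfies \eqref{main} with $-r-2$ in place of $r$. The Hahn--Banach theorem gives $v$ with $\lambda^{r+2}v\in L^2_\mu$ and
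\[
\int v\,(Q_\gamma^t\varphi)\,\rho^\nu d\rho\,dy=\int f\varphi\,\rho^\nu d\rho\,dy,\qquad\varphi\in\cS .
\]
Put $F=f-L_\gamma v-cv/x$. Then $\p_\rho(\rho^{\nu+1}\p_\rho v)=-\rho^\nu F$, and the right side is integrable near $\rho=0$. Testing with functions $\varphi$ that are independent of $\rho$ near $0$ shows that $\rho^{\nu+1}\p_\rho v\to0$. This is \eqref{ode}, with $B_\nu v=F$.

By Minkowski's inequality, the operator in \eqref{ode} is bounded on $L^2_\mu$, and also on $\rho^{-1/2}L^2_\mu$ if $\mu>0$. In the latter case we first get $\p_xv\in L^2_\mu$ near $x=0$, and then $v/x\in L^2_\mu$. So in both cases $F\in L^2_\mu$ and $v\in\cD_\mu$. The same argument gives $\lambda^rv\in\cD_\mu$, so that \eqref{main} applies.

For general $f$ we pass to the limit. The limit is a weak solution with $\lambda^2v\in L^2_\mu$, and it lies in $\cD_\mu$ by the argument just given.
\end{proof}

\subsection{Estimates in the left half-plane}\label{ssleft}

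Now let $k\ge1$, $\nu\notin Z_k$ and $s=-\Re\nu>-\frac12$. Take $\mu=0$ and
\[
M=(\lambda+A)^{-\nu},\qquad\|w\|_{(s)}=\|Mw\|\simeq\|(\lambda+A)^sw\| .
\]
This is the norm of $H^s(\R_+\times\R^d)$ in the variables $(\rho,y)$, with parameter $\gamma$. Fix $n\in\N_0$ with $n-\frac12<s<n+1$. The function $\rho^{i+1/2}$ is then locally in $H^s$ for $i\ge n$.

Let $w_j(y)$ denote the Taylor coefficient of $\rho^j$ in a function $w$ that is smooth in $x$. For $w\in\cS$, the trace theorem and scaling in $\rho$ give
\begin{equation}\label{trace}
\|\lambda^{s-j-1/2}w_j\|\le C\|w\|_{(s)}\quad(j<n),\qquad
\|\lambda^{s-n+1/2}w_n\|\le C\|\p_\rho w\|_{(s)}\quad(n\ge1).
\end{equation}

Write $L_\gamma=L_e+L_o$ and $Q_e=B_\nu+L_e$, where the coefficients of $L_e$ are smooth in $\rho$. The coefficients of $L_o$ are $x^{2k+1}$, or $x^{2k-1}$ in the zeroth order term of $L$, times smooth functions of $(\rho,y)$ with bounded support in $\rho$. If $k=\infty$ we take $L_o=0$. Expand
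\[
L_\gamma\sim\sum_{l\in\frac12\N_0}\rho^lL^{(l)} .
\]
Each $L^{(l)}$ has order at most $2$, and $L^{(1/2)}$ has order $0$.

The operator $L_o$ does not preserve $H^s$ for large $s$. To correct this, we look for a formal operator
\[
Tw=\sum_{0\le j<i}\rho^{i+1/2}\,T_{ij}w_j,\qquad T_{ij}=0\ \text{for }i<k,
\]
that satisfies, on even series,
\begin{equation}\label{riccati}
L_o+Q_eT-TQ_e-TL_oT=0 .
\end{equation}
The coefficient of $\rho^{i-1/2}w_j$ in \eqref{riccati} gives the recursion
\begin{align*}
(i+\hf)(i+\hf+\nu)T_{ij}={}&L^{(i-j-1/2)}+j(j+\nu)T_{i-1,j-1}+[L^{(0)},T_{i-1,j}]\\
&+\sum_{l\ge1}\big(L^{(l)}T_{i-1-l,j}-T_{i-1,j+l}L^{(l)}\big)
-\sum_{a,b\ge0}T_{i-1,a+b+1}L^{(a+1/2)}T_{bj},
\end{align*}
with integer indices. For $i<k$ both sides vanish. For $i\ge k$ we can solve for $T_{ij}$, because $\nu\notin Z_k$. By induction, $T_{ij}$ is a differential operator on $\R^d$, and
\begin{equation}\label{orders}
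\operatorname{ord}T_{ij}\le i-j,\qquad\operatorname{ord}T_{i,i-1}=0 .
\end{equation}
Here it is essential that $L^{(0)}$ occurs only in a commutator.

Let $\chi=\chi(\lambda\rho)$ be a cutoff equal to $1$ near $\lambda\rho=0$. From now on $T$ denotes the truncated operator
\[
Tw=\sum_{j<i\le n}\rho^{i+1/2}\,T_{ij}\,\chi(\lambda\rho)w_j .
\]
It annihilates functions with odd Taylor series, so $(1+T)^{-1}=1-T$. Put
\[
Q'=(1-T)Q_\gamma(1+T).
\]
By \eqref{riccati}, $Q'w$ has no terms $\rho^{i+1/2}$ with $i<n$ if $w$ is even. On odd terms $Q'$ is triangular:
\begin{equation}\label{triang}
Q'\big(\rho^{i+1/2}\phi(y)\big)=-(i+\hf)(i+\hf+\nu)\rho^{i-1/2}\phi(y)+O(\rho^{i+1/2}).
\end{equation}

\begin{proposition}\label{left}
On $\cS$ we have $MQ'M^{-1}=B_0+L_\gamma+R$, where for every $r$
\[
\|\lambda^rRw\|\le C_r\big(\|\lambda^{r+1}w\|+\|\lambda^{r-1}\p_\rho w\|\big).
\]
\end{proposition}

\begin{proof}
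We take $r=0$; the argument is the same for other $r$. Let $\Pi w=\sum_{j<n}w_j\rho^j$. On $\cS$ we have
\[
Q'=\big(Q_e+L_o(1-\chi)\big)+L_o\chi(1-\Pi)+S,\qquad S=L_o\chi\Pi+[Q_e,T]+(1-T)L_oT .
\]
We treat the three terms in turn.

\step1 By \eqref{MB}, $MB_\nu M^{-1}-B_0$ is $O(\lambda)$. Extend the coefficients of $L_e$ smoothly to $\rho<0$ and decompose them into plane waves $e^{i\xi\rho+i\zeta\cdot y}$. Lemma \ref{wave} shows that $ML_eM^{-1}-L_e$ is $O(\lambda)$.

The same argument applies to $L_o(1-\chi)$. Indeed, if $a$ is smooth with bounded support in $\rho$, a dyadic decomposition shows that the Fourier transform in $\rho$ of $\rho_+^{3/2}a\,(1-\chi(\lambda\rho))$ is $O(\la\xi\ra^{-5/2}\la\xi/\lambda\ra^{-N})$ for all $N$. This is integrable against the bound of Lemma \ref{wave}, uniformly in $\lambda$. For the zeroth order coefficient the exponent is $-\frac32$, which gives a bounded operator because $\la\xi\ra/\lambda\le\la\xi/\lambda\ra$.

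Finally $L_o\chi$ is $O(\lambda^{1/2})$ on $L^2_0$, since $\rho\le C\lambda^{-1}$ on $\supp\chi$. Thus the first term is conjugated to $B_0+L_\gamma+O(\lambda)$.

\step2 We claim that, on the half-line,
\begin{equation}\label{flat}
\|\rho^{1/2}\chi(\rho)(w-\Pi w)\|_{H^s}\le C\|w\|_{H^s}.
\end{equation}
If $n=0$, this holds because $\rho^{1/2}\chi$ is a multiplier on $H^s$ for $|s|<1$. If $n\ge1$, put $u=\chi(\rho)(w-\Pi w)$, and choose $\sigma\in(s-\frac12,s]$ with $|\sigma-n|<\frac12$. The traces of $u$ of order less than $n$ vanish, so $\|\rho^{-\sigma}u\|\le C\|u\|_{H^s}$ by Hardy's inequality. By scaling, the piece of $\rho^{1/2}u$ localized to $\rho\sim2^{-l}$ has $H^s$ norm at most
\[
C2^{-l/2}\big(1+2^{l(s-\sigma)}\big)\|u\|_{H^s}.
\]
Summing over $l$ proves \eqref{flat}.

Rescale \eqref{flat} by $\lambda$, and use it also with $\rho\chi$ in place of $\chi$. Smooth functions of $(\rho,y)$ are multipliers for $\|\cdot\|_{(s)}$, so
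\[
\|L_o\chi(1-\Pi)w\|_{(s)}\le C\|\lambda^{1/2}w\|_{(s)} .
\]

\step3 If $n=0$ then $S=0$, so let $n\ge1$. Consider operators from functions of $y$ to functions of $(x,y)$. We say that such an operator is a \emph{layer of order $m$} if its symbol is $p(\lambda^{1/2}x,y,\eta)$, where $p$ is a symbol of order $m$ with values in the Schwartz space of $[0,\infty)$. Composition with a differential operator in $y$ adds the orders, and a commutator gains one order. Multiplication by $\rho$ lowers the order by $1$, and $B_\nu$ raises it by $1$ when the symbol has no term linear in $x$.

By \eqref{orders}, $T$ acts on $w_j$ by a layer of order $-j-\frac12$. Each of the operators $L_o\chi\Pi$, $[L_e,T]$, $B_\nu T$ and $(1-T)L_oT$ therefore acts on $w_j$, $j<n$, by a layer of order $\frac12-j$. Since $(B_\nu w)_{j-1}=-j(j+\nu)w_j$, the same is true of $TB_\nu$, except that $TB_\nu$ also involves $w_n$. It does so only through $T_{n,n-1}$, which has order $0$. Thus
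\[
Sw=\sum_{j\le n}S_jw_j,\qquad\operatorname{ord}S_j=\hf-j\ \ (j<n),\qquad\operatorname{ord}S_n=-n-\hf .
\]
The function $Q'w$ has no terms $\rho^{i+1/2}$ with $i<n$, and neither do the two parts of it treated in Steps 1 and 2. Since the $w_j$ are arbitrary, the same holds for each $S_j$.

A layer of order $m$ with this property is a symbol of order $m-\frac12$ with values in $L^2(d\rho)$, and of order $m+s-\frac12$ with values in $H^s(d\rho)$. It therefore maps $\phi$ to a function of $(s)$-norm at most $C\|\lambda^{m+s-1/2}\phi\|$. With \eqref{trace} we conclude that
\[
\|Sw\|_{(s)}\le C\big(\|\lambda^{1/2}w\|_{(s)}+\|\lambda^{-3/2}\p_\rho w\|_{(s)}\big).\qedhere
\]
\end{proof}

\section{Continuation of the propagator and of the Dirichlet-to-Neumann map}\label{s4}

\subsection{Forward problem}

We first solve the model problem in spaces that do not depend on $\nu$. Let $\cZ_k^m$ consist of the functions in $\la x\ra^{-m}H^m(\R_+\times\R^d)$, now in the variables $(x,y)$, whose odd $x$-derivatives of order less than $\min(2k+1,m)$ vanish at $x=0$. Put $\cZ^m_{-1}=x^{-1}\cZ_0^m$.

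\begin{proposition}\label{weighted}
Let $\mathcal N\subset\cO_k$ be compact and let $m$ be large. There is $r$ such that for all large $\gamma$, all $\nu\in\mathcal N$ and all $f\in\cZ^r_{k-1}$, the equation $Q_\gamma v=f$ has exactly one solution $v\in\cZ^m_k$. The solution operator is bounded uniformly in $\nu$.
\end{proposition}

\begin{proof}
It suffices to work near a given $\nu\in\cO_k$. We first find a solution to which Lemma \ref{fuchs} applies, and prove uniqueness. Below, $r'$ denotes an order that tends to infinity with $r$.

\step1 Let $\mu=\Re\nu>0$. Then $\cZ_k^m\subset\cD_\mu$, and Proposition \ref{solve} gives uniqueness and a solution with $\|\lambda^{r'}v\|_1<\infty$. Integrating $\p_xv$ gives $\|v(x)\|_{H^{r'}}=O(x^{-\mu})$. So Lemma \ref{fuchs} applies with a non-integer $\sigma\in(-2\mu,-\mu)$.

\step2 Let $k\ge1$ and $\Re\nu<\frac12$, and use the notation of \S\ref{ssleft}. Consider the inverse of $B_0+L_\gamma$ given by Proposition \ref{solve}. By \eqref{ode}, $\|\p_\rho w\|\le2\|B_0w\|$. Hence $w=(B_0+L_\gamma)^{-1}F$ satisfies
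\[
\|\lambda^{r'+1}w\|+\|\lambda^{r'-1}\p_\rho w\|\le C\gamma^{-1}\|\lambda^{r'}F\|,
\]
and the same a priori estimate holds with $r'=0$ on $\cD_0$. By Proposition \ref{left} and a Neumann series, $Q'w=f'$ has a unique solution in $M^{-1}\cD_0$ whenever $\lambda^{r'}f'\in H^s$. Here $Q'$ is extended from $\cS$ by continuity. By \eqref{trace}, the identity $Q_\gamma(1+T)=(1+T)Q'$ persists in the sense of distributions.

Given $f$, use \eqref{triang} to choose
\[
o=\chi(\rho)\sum_{k\le i\le n}\rho^{i+1/2}\phi_i(y)
\]
so that $f'=(1-T)f-Q'o$ has no terms $\rho^{i+1/2}$ with $i<n$. Then $\lambda^{r'}f'\in H^s$. Solve $Q'w=f'$. The function $v=(1+T)(w+o)$ satisfies $Q_\gamma v=f$.

We have $w\in H^{s+1}(\R_+;H^{r'})$ in the variable $\rho$. So $w$ is a polynomial in $\rho$ modulo $O(x^\sigma)$, for any $\sigma<2s+1$. Lemma \ref{fuchs} applies with a non-integer $\sigma\in(\max(2s,0),2s+1)$.

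For uniqueness, let $v\in\cZ_k^m$ and $Q_\gamma v=0$. Then $w=(1-T)v$ satisfies $Q'w=0$. By \eqref{triang}, $w$ has no terms $\rho^{i+1/2}$ with $i\le n$. Hence $\lambda^2w$, $\p_\rho w$ and $\rho\p_\rho^2w$ lie in $H^s$, which means that $w\in M^{-1}\cD_0$ by \eqref{Mrho}. So $w=0$.

\step3 In both cases, Lemma \ref{fuchs} gives as much regularity as we need for $x\le2$. After a cutoff to $x\ge1$, $v$ is a tempered solution of a uniformly hyperbolic equation without boundary. The classical weighted estimates \cite[\S23.2]{Ho} place it in $\la x\ra^{-m}H^m$ for large $\gamma$.

It remains to exclude terms $\rho^{i+1/2}$ with $i<k$, which we do by induction on $i$. If $i+\frac12+\nu\ne0$, such a term is excluded by \eqref{indicial}, since $f\in\cZ^r_{k-1}$. Otherwise we are in Step 2 with $s=i+\frac12$, and it is excluded by $w\in H^{s+1}$.
\end{proof}

\begin{proposition}\label{model}
For the model operator, $\nu\in\cO_k$ and compactly supported $f\in\cC_{k-1}$, there is $v=Q(\nu)^{-1}f\in\cC_k$ with
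\[
Q(\nu)v=f,\qquad\supp v\subset\supp f+\mathsf C .
\]
It is holomorphic in $\nu$ and continuous in $f$, locally uniformly in $\nu$. Moreover, $Q(\nu)^{-1}Q(\nu)v=v$ for compactly supported $v\in\cC_k$.
\end{proposition}

\begin{proof}
Let $\mathcal N\Subset\cO_k$ be open and connected, and suppose it meets $\R_+$. Such sets exhaust $\cO_k$. For large $\gamma$, Proposition \ref{weighted} gives a unique solution $v(\nu)\in e^{\gamma y^0}\cZ_k^m$ for $\nu\in\mathcal N$. By \eqref{Q},
\[
Q(\nu)\big(v(\nu)-v(\nu')\big)=(\nu-\nu')\,\p_\rho v(\nu'),
\]
and $\p_\rho$ maps $\cZ_k^{r+2}$ to $\cZ^r_{k-1}$. Apply Proposition \ref{weighted} to this equation twice, starting from a larger $m$. We find first that $v(\nu)$ is Lipschitz in $\nu$, and then that it is holomorphic.

For real $\nu>0$ we can use the classical energy method. Conjugation by $\exp\big(c\,x\chi(x)/(2\nu+1)\big)$ replaces $c/x$ by smooth terms of order at most one. Use the multiplier $\p_0$ and the measure $x^{2\nu+1}dx\,dy$. The flux through $\{x=\eps\}$ tends to zero with $\eps$. The energy grows at most at a fixed exponential rate before $\supp f$. Since $v\in e^{\gamma y^0}\cZ^m_k$ with $\gamma$ large, $v$ vanishes there. The energy inequality in backward cones then gives $\supp v\subset\supp f+\mathsf C$, and shows that $v$ does not depend on $\gamma$ or $m$.

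By the identity theorem, both properties hold for all $\nu\in\mathcal N$. In particular $v$ is smooth. The last assertion follows from uniqueness in Proposition \ref{weighted}.
\end{proof}

\begin{theorem}\label{global}
For $\nu\in\cO_k$ and $t_0\in\R$, the operator $Q(\nu)$ on $X$ is a bijection
\[
\{v\in\cC_k:\ \supp v\subset\{t\ge t_0\}\}\longrightarrow\{f\in\cC_{k-1}:\ \supp f\subset\{t\ge t_0\}\}.
\]
The inverse is continuous, locally uniformly in $\nu$, and $Q(\nu)^{-1}f$ is holomorphic in $\nu$.
\end{theorem}

\begin{proof}
We use cutoffs in $\cC_\infty$. Suppose that $Qv=0$ and that $v=0$ in $\{t<t_0\}$. Take a point of $Y\cap\{t=t_0\}$ and a cutoff $\psi$ with small support, equal to $1$ near that point. By Proposition \ref{model}, $\psi v$ is supported in $\supp([Q,\psi]v)+\mathsf C$. Since $t$ increases strictly along $\mathsf C$, this set misses a neighborhood of the point. At interior points the same conclusion is classical. The level sets of $t$ are compact, so $v=0$ in $\{t<t_0+\delta\}$ for some $\delta>0$. By continuity $v=0$.

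For existence, cover a compact slab $\{t_0\le t\le t_1\}$ by finitely many small charts. Decompose the part of $f$ in the slab by a partition of unity. Solve for each piece with Proposition \ref{model} or, in the interior, with the classical retarded propagator \cite{BGP}. Multiply each solution by a cutoff that equals $1$ on a larger set within its chart. Let $f$ be supported in $\{t\ge t'\}$, with $t'\in[t_0,t_1]$. Then the approximate solution is supported in the same set, and the cutoffs produce an error in $\cC_{k-1}$ supported in $\{t\ge t'+\delta\}$. Here $\delta>0$ depends only on the cover. Finitely many iterations solve the equation for $t<t_1$, and every step is continuous and holomorphic. By uniqueness, the solutions for different $t_1$ agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}(1) and Theorem \ref{thm2}]
Put
\[
G(\nu)=x^{d/2+\nu}J^{-1/2}\,Q(\nu)^{-1}\,J^{1/2}x^{-d/2-\nu-2}
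\]
and apply Theorem \ref{global}. For uniqueness in Theorem \ref{thm2}, note that by \eqref{indicial} a smooth solution of $Q(\nu)v=0$ lies in $\cC_k$ if $-2\nu\notin\N$.
\end{proof}

\subsection{Dirichlet-to-Neumann map and conformal operators}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $f\in C_+^\infty(Y)$. By \eqref{indicial}, $Q(-\nu)$ annihilates a unique formal series $\sum_jx^j\Phi_j(\nu)f$ with $\Phi_0=I$. The $\Phi_j$ are differential operators, rational in $\nu$, and they vanish for odd $j<2k+1$. The $j$-th step divides by $j(j-2\nu)$. So the poles are simple and lie in $\N\cup(-Z_k)$.

Borel's lemma gives, locally in $\nu$, a meromorphic family $F\in C_+^\infty(X)$ with this Taylor series and at most the same poles. Then $Q(-\nu)F\in\dot C^\infty_+(X)$. The function
\[
u=x^{d/2}J^{-1/2}\big(x^{-\nu}F-x^\nu Q(\nu)^{-1}x^{-2\nu}Q(-\nu)F\big)
\]
solves \eqref{poisson} with $F_-|_Y=f$.

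Let $2\nu\notin\Z$, and suppose that a solution of \eqref{poisson} has $F_-|_Y=0$. Then $F_-$ is flat by \eqref{indicial}, and $u=0$ by Theorem \ref{thm2}. So $\Lambda_g(\nu)$ is well defined, and
\begin{equation}\label{DN}
\Lambda_g(\nu)f=-\big(Q(\nu)^{-1}x^{-2\nu}Q(-\nu)F\big)\big|_Y .
\end{equation}
This gives the meromorphic continuation. Exchanging $F_+$ and $F_-$ gives the functional equation.

The residue $F_*$ of $F$ at $\nu=j/2$ is $x^j(\Res\Phi_j)f+O(x^{j+1})$, so $x^{-j}F_*$ is smooth. We have $x^{-j}Q(-\frac j2)F_*=Q(\frac j2)x^{-j}F_*$. Hence \eqref{DN} and uniqueness in Theorem \ref{thm1}(1) give
\[
\Res_{\nu=j/2}\Lambda_g(\nu)=-\Res_{\nu=j/2}\Phi_j(\nu).
\]
For Einstein metrics, $\Res_{\nu=j}\Phi_{2j}=(-1)^j\big(2^{2j}j!\,(j-1)!\big)^{-1}\mathcal L_j$. This is the formal computation of \cite[\S4]{GZ}, which does not depend on the signature; see also \cite[\S5.2]{EUW}. This proves \eqref{residue}.

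Finally, let $g$ be even and $j\in\N$. For flat $f_1$ we have $Q(-j)^{-1}f_1=x^{2j}Q(j)^{-1}x^{-2j}f_1$, because the right side is a solution in $\cC_\infty$. So $\Lambda_g(-j)=0$ by \eqref{DN}. This cancels the pole of $\Gamma(\nu)$ at $-j$, and the zero of $1/\Gamma(-\nu)$ at $j$ cancels the pole of $\Lambda_g$. The quotient $\Gamma(\nu)/\Gamma(-\nu)$ is regular at $0$.
\end{proof}

\section{Gliding rays and ill-posedness}\label{s5}

In this section $\Re\nu>0$ and $\nu\notin\R$.

\begin{definition}\label{weak}
A \emph{weak solution} of the Dirichlet problem $P(\nu)u=f$ is a continuous linear functional $u$ on $x^{d/2+\nu}C_c^\infty(X)$ such that $u(P(\nu)\varphi)=\int f\varphi\,dg$ for all $\varphi$ in this space.
\end{definition}

By Green's formula, solutions in $x^{d/2+\nu}C^\infty(X)$ are weak solutions.

\subsection{A Bessel--Airy operator}

Let $H=B_\nu+z$ on the half-line $z\ge0$, with $B_\nu$ acting in $z$. Let $\cS_z$ be the Schwartz space of $[0,\infty)$.

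\begin{lemma}\label{airy}
There are $E\notin\R$ and $0\ne\psi\in\cS_z$ such that
\[
H\psi=E\psi,\qquad z^{-1}\cS_z=\C\psi+(H-E)\cS_z .
\]
\end{lemma}

\begin{proof}
For $u=z^{\nu+1/2}\psi$ the eigenvalue equation is
\[
-u''+\big((\nu^2-\tfrac14)z^{-2}+z-E\big)u=0 .
\]
Put $\omega=E^{1/2}$ and $\theta=\frac23\omega^3$. Let $\Re\theta\to\infty$ with $\Im\theta$ bounded, so that $\Im E=O(|\omega|^{-1})$.

On $(0,1]$ we treat the potential $z$ as a perturbation of Bessel's equation. The resulting Volterra operator has norm $O(|\omega|^{-1})$. It yields a solution $u_0$, asymptotic to $(\pi\omega z/2)^{1/2}J_\nu(\omega z)$ at $0$, with
\[
(u_0,u_0'/\omega)|_{z=1}=(\cos a,-\sin a)+O(|\omega|^{-1}),\qquad a=\omega-\tfrac{\pi\nu}2-\tfrac\pi4 .
\]
On $[1,\infty)$ we treat $(\nu^2-\frac14)z^{-2}$ as a perturbation of Airy's equation. The Volterra operator has norm at most $C\int_1^\infty z^{-2}\la z-E\ra^{-1/2}dz=O(|\omega|^{-1})$. It yields a solution $u_\infty$, asymptotic to $(\pi\omega)^{1/2}\Ai(z-E)$ at infinity, with
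\[
(u_\infty,u_\infty'/\omega)|_{z=1}=(\cos a',\sin a')+O(|\omega|^{-1}),\qquad a'=\theta-\omega-\tfrac\pi4 .
\]
Both solutions are holomorphic in $E$. Their Wronskian is
\[
\omega\big(\sin(\theta-\tfrac{\pi\nu}2-\tfrac\pi2)+O(|\omega|^{-1})\big).
\]
By Rouch\'e's theorem it has simple zeros at $\theta=\pi(j+\frac{\nu+1}2)+o(1)$ for large $j\in\N$. These give non-real values of $E$. Fix one of them and put $\psi=z^{-\nu-1/2}u_0$.

For $E'\neq E$ near $E$, the Green function built from $u_0$ and $u_\infty$ gives a right inverse $z^{-1}\cS_z\to\cS_z$ of $H-E'$. Smoothness at $0$ follows as in Lemma \ref{fuchs}, and rapid decay follows from the Airy asymptotics. This inverse has a simple pole at $E$, and its residue has range $\C\psi$. Applied to $F$, it is therefore $e\psi/(E-E')+\psi_1+O(E'-E)$ for some $e\in\C$ and $\psi_1\in\cS_z$. Applying $H-E'$ and letting $E'\to E$ gives $F=e\psi+(H-E)\psi_1$.
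\end{proof}

\subsection{Proof of Theorem \ref{thm1}(2)}

We construct approximate solutions of $P(\nu)\varphi=0$ that decay to the future on an arbitrarily short time scale, and argue by duality.

\step1 Let $\eta_0$ be a gliding covector over $y_0$, scaled so that $\p_xh^{-1}(\eta_0,\eta_0)=-1$ at $x=0$. Solve the eikonal equation for $h(0)$ near $y_0$, with a real solution $\phi$ such that $d\phi(y_0)=\eta_0$. The null vector $\nabla\phi(y_0)$ is transversal to the level sets of $t$. Choose coordinates centered at $y_0$ with $y^0=t|_Y-t_0$ and $\nabla\phi(y_0)=\beta\p_0$. Replacing $\eta_0$ by $-\eta_0$ if necessary, we may assume $\beta^{-1}\Im E>0$.

Put $x=\eps^2z$ and $y=\eps(s,\tilde y)$. Taylor expansion of \eqref{Q} gives
\[
\eps^4e^{-i\phi/\eps^3}Q(\nu)\,e^{i\phi/\eps^3}\sim H+2i\beta\p_s+\sum_{j\ge1}\eps^jQ_j .
\]
Each $Q_j$ is a differential operator in $(s,\tilde y)$ with coefficients in $z^{-1}\C[z,s,\tilde y]$. We look for a formal solution
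\[
e^{iEs/2\beta}\sum_{j\ge0}\eps^jw_j,\qquad w_j\in\mathcal W=\C[s]\otimes C_c^\infty(\R^{d-1})\otimes\cS_z,
\]
with $w_0=\chi(\tilde y)\psi(z)$ for a nonzero cutoff $\chi$. At each order we must solve
\[
(H-E+2i\beta\p_s)w_j=F_j\in z^{-1}\mathcal W .
\]
By Lemma \ref{airy}, $F_j$ is a sum of terms $s^l\big(e\psi+(H-E)\psi_1\big)$, with coefficients in $C_c^\infty(\R^{d-1})$. The function
\[
\frac{e\,s^{l+1}}{2i\beta(l+1)}\psi+s^l\psi_1
\]
produces such a term up to an error of degree $l-1$ in $s$. So the equation can be solved in $\mathcal W$ by induction on the degree.

\step2 Truncate the series at order $N$. Multiply it by $x^{d/2+\nu}J^{-1/2}e^{i\phi/\eps^3}$ and by cutoffs to $z,s\le\eps^{-1/2}$ and to $s\ge-4$, the last being $1$ for $s\ge-3$. Call the result $\varphi_{N,\eps}$. Since $|e^{iEs/2\beta}|$ decays exponentially as $s\to+\infty$, the first two cutoffs cause errors $O(\eps^\infty)$.

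Let $\chi_1(s)$ equal $0$ for $s\le-2$ and $1$ for $s\ge-1$. Then for each $m$,
\[
\|\chi_1x^{-d/2-\nu}P(\nu)\varphi_{N,\eps}\|_{C^m}=O(\eps^{N-C_m}),
\]
with $C_m$ independent of $N$. On the support of $\varphi_{N,\eps}$ we have $t-t_0=\eps s+O(\eps^{3/2})$. Hence $(1-\chi_1)P(\nu)\varphi_{N,\eps}$ is supported in $\{t<t_0\}$.

Choose $f_0\in C_c^\infty(\{z>0,\ s>1\})$ with $\int f_0\,e^{iEs/2\beta}w_0\,z^{\nu-d/2-1}\,dz\,ds\,d\tilde y\ne0$, and put $f_\eps=e^{-i\phi/\eps^3}f_0$. For small $\eps$, depending on $N$, the function $f_\eps$ is supported in $\{t>t_0\}$ and
\begin{equation}\label{lower}
\Big|\int f_\eps\,\varphi_{N,\eps}\,dg\Big|\ge\eps^{C_0},\qquad\|f_\eps\|_{C^m}\le C_m'\eps^{-3m},
\end{equation}
with $C_0$ independent of $N$. We may therefore choose $N_l$, and then $\eps_l\le1/l$, so that $\varphi_l=\varphi_{N_l,\eps_l}$ satisfies \eqref{lower} and
\[
\|\chi_1x^{-d/2-\nu}P(\nu)\varphi_l\|_{C^l}\le\eps_l^{\,l}.
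\]

\step3 Let $\mathcal F$ be the Fr\'echet space of functions in $\dot C^\infty(X)$ that are supported in $\{t\ge t_0\}$ and in a fixed compact neighborhood of $y_0$. Suppose that every $f\in\mathcal F$ has a weak solution $u$ supported in $\{t\ge t_0\}$. Since $u$ has finite order on compact sets,
\[
\int f\varphi_l\,dg=u\big(\chi_1P(\nu)\varphi_l\big)=O(\eps_l^{\,l}).
\]
By the Banach--Steinhaus theorem there are $C$ and $m$ such that $|\int f\varphi_l\,dg|\le C\eps_l^{\,l}\|f\|_{C^m}$ for all $f\in\mathcal F$ and all $l$. Taking $f=f_{\eps_l}$ and letting $l\to\infty$ contradicts \eqref{lower}.\qed

\section{Hadamard parametrix at the boundary}\label{s6}

We now prove Theorem \ref{thm4}, so $g$ is even. We work in a geodesically convex neighborhood of $(0,y_0)$ in $(\R^2\times Y,\tilde g)$, with functions that are even in $z_2$. Put
\[
\tilde Q=-\p_{z_1}^2-\p_{z_2}^2-\frac{2\nu}{z_2}\p_{z_2}+L(|z|).
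\]
This operator preserves smooth functions even in $z_2$. It is symmetric for $|z_2|^{2\nu}dz\,dh(0)$ and has the principal part of $\square_{\tilde g}$. On functions of $(|z|,y)$ it coincides with $Q(\nu)$.

\subsection{Weighted Riesz distributions}

Fix the base point $\tilde\pt=(x,0,y)$, and regard $\Theta$ as a function of the other endpoint. It is even in $z_2$, because $z_2\mapsto-z_2$ is an isometry that fixes $\tilde\pt$. For smooth compactly supported $F$ and large $\Re a$, $\Re\nu$, put
\[
I(a;F)=\int F\,\Theta_+^a\,\frac{|z_2|^{2\nu}}{\Gamma(\nu+\frac12)}\,dz\,dh(0),\qquad a_j=j-\nu-\frac d2 .
\]
Take normal coordinates $r(1,\omega)$ on the past cone of $\tilde\pt$, with $r>0$ and $\omega\in\R^{d+1}$, such that the reflection is $\omega_{d+1}\mapsto-\omega_{d+1}$. Then $\Theta=r^2(1-|\omega|^2)$. The measure in $I(a;F)$ is a smooth factor, equal to $J(\pt)^{-1}$ at $r=0$, times
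\[
r^{2(a-a_0)+1}dr\cdot\frac{(1-|\omega|^2)_+^a}{\Gamma(a+1)}\,\frac{|\omega_{d+1}|^{2\nu}}{\Gamma(\nu+\frac12)}\,d\omega .
\]
The hypersurfaces $|\omega|=1$ and $\omega_{d+1}=0$ are transversal. So the angular factor is an entire family of compactly supported distributions. By Dirichlet's integral, its total mass is $\pi^{d/2}/\Gamma(a-a_0+\frac32)$.

It follows that $I(a;F)$ continues holomorphically in $(a,\nu)$ to $\Re(a-a_0)>-1$, smoothly in $\pt$, and that
\begin{equation}\label{delta}
\lim_{\eps\to0^+}4\eps\,I(a_0-1+\eps;F)=2\pi^{(d-1)/2}J(\pt)^{-1}F(\tilde\pt).
\end{equation}
In polar coordinates $z=x'(\cos\vartheta,\sin\vartheta)$, the measure $|z_2|^{2\nu}dz$ on even functions is $2x'^{2\nu+1}(\sin\vartheta)^{2\nu}dx'd\vartheta$, with $\vartheta\in[0,\pi]$. This defines the terms of \eqref{kernelG} for all $\nu$.

\subsection{Proof of Theorem \ref{thm4}}

\step1 Put $e=\frac14\big(\tilde Q\Theta-\Theta\,\tilde Q1\big)-\frac12(d+2+2\nu)$. This function is smooth, even in $z_2$ and affine in $\nu$, and it vanishes at $\tilde\pt$. We have $\tilde g^{-1}(d\Theta,d\Theta)=4\Theta$ and $\nabla\Theta=2r\p_r$. Integration by parts for large $\Re a$ and $\Re\nu$ gives
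\begin{equation}\label{parts}
I(a;V\tilde QF)=4I\big(a-1;F\,(r\p_r+e+a-a_0)V\big)+I(a;F\tilde QV).
\end{equation}
By continuation this holds whenever $\Re(a-a_0)>0$. Solve the transport equations
\[
(r\p_r+e)V_0=0,\qquad V_0(\tilde\pt)=\frac{J(\pt)}{2\pi^{(d-1)/2}},\qquad4(r\p_r+e+j)V_j=-\tilde QV_{j-1}.
\]
They have unique smooth solutions, obtained by integration along the geodesics from $\tilde\pt$. The $V_j$ are smooth in $\pt$, even in $z_2$ and entire in $\nu$. Sum \eqref{parts} with $(a,V)=(a_j,V_j)$, using \eqref{delta} for $j=0$. We obtain
\begin{equation}\label{reproduce}
F(\tilde\pt)=\sum_{j=0}^NI(a_j;V_j\tilde QF)-I(a_N;F\tilde QV_N).
\end{equation}

\step2 Let $\psi\in\cC_\infty$ be a cutoff with small support, equal to $1$ near $y_0$. Choose $\cU$ so small that $\psi=1$ near the part of the past cone of each $\pt\in\cU$ that lies in $\{t\ge\inf_\cU t\}$. Let $f\in\dot C_c^\infty(\cU)$ and $v=Q(\nu)^{-1}f\in\cC_\infty$. We apply \eqref{reproduce} to $F=(\psi v)(|z|,y)$. Then $\tilde QF=f(|z|,y)$ near the past cone of $\tilde\pt$.

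Let $\nu$ range in a large disc centered at $0$, and put
\[
W(\pt,\pt')=2\psi(\pt')\int_0^\pi(\tilde QV_N)\,\Theta_+^{a_N}\frac{(\sin\vartheta)^{2\nu}}{\Gamma(\nu+\frac12)}\,d\vartheta .
\]
For large $N$, this function has as many continuous derivatives in $(\pt,\pt')$ as we wish. It is even in $x'$ and holomorphic in $\nu$.

Let $Q_-(\nu)^{-1}$ be the backward inverse, given by Theorem \ref{global} with $t$ replaced by $-t$. By continuity it extends to even functions with finitely many derivatives. So $W'(\pt,\cdot)=Q_-(\nu)^{-1}W(\pt,\cdot)$ is $C^m$ on $\cU\times\cU$ if $N$ is large, and holomorphic in $\nu$. For $\Re\nu>0$, Green's formula gives
\[
I(a_N;F\tilde QV_N)=\int vW\,x'^{2\nu+1}dx'dh(0)=\int fW'\,x'^{2\nu+1}dx'dh(0).
\]
The two outer expressions are holomorphic in the disc, so they agree there. Thus the kernel of $Q(\nu)^{-1}$ with respect to $x'^{2\nu+1}dx'dh(0)$ is
\[
\mathcal K=\sum_{j=0}^N\int_0^\pi2V_j\,\Theta_+^{a_j}\frac{(\sin\vartheta)^{2\nu}}{\Gamma(\nu+\frac12)}\,d\vartheta-W' .
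\]
Since $dg=x^{-d-1}J\,dx\,dh(0)$, this is \eqref{kernelG} with $U_j=2V_j\,(J(\pt)J(\pt'))^{-1/2}$.

\step3 Let $\pt\in Y$. Then $\Theta$ and the $V_j$ are independent of $\vartheta$, because rotations of $z$ fix $\tilde\pt$ and $\tilde Q$ preserves rotation invariant functions. The integral in $\vartheta$ contributes the factor $\sqrt\pi/\Gamma(\nu+1)$.

Suppose that $\Re\nu<-\frac d2-2$. Then $\mathcal K(\pt,\cdot)$ is $C^2$ up to the boundary. It is annihilated by $Q(\nu)$ in $\cU^\circ$, because $Q(\nu)^{-1}Q(\nu)\varphi$ vanishes on $Y$ for $\varphi\in C_c^\infty(\cU^\circ)$. Let $f\in C_c^\infty(\cU\cap Y)$, take $F$ in \eqref{DN} supported in $\cU$, and put $w=x^{-2\nu}F$. Green's formula on $\{x'>\eps\}$ gives
\[
\Lambda_g(\nu)f(\pt)=-\lim_{\eps\to0}\int_{x'=\eps}x'^{2\nu+1}\big(\mathcal K\,\p_{x'}w-w\,\p_{x'}\mathcal K\big)\,dh(0)=2\nu\int_Y\mathcal Kf\,dh(0).
\]
This is \eqref{kernelL}, with the remainder $-2\nu W'|_{Y\times Y}$. Both sides are meromorphic in the disc, so the formula holds for all $\nu\notin\N_0$ in it. The disc was arbitrary, which completes the proof.\qed

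\end{document}
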